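# Short proofs of Bott vanishing for K3 surfaces and the quintic del Pezzo surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Totaro proved that the quintic del Pezzo surface satisfies Bott vanishing, and that a complex K3 surface of Picard number one does so exactly when its degree is 20 or at least 24. We give short proofs of both theorems. The first uses one filtration of the cotangent bundle. The second applies a Fourier–Mukai transform to the ideal of the diagonal, and needs no Wahl maps, Bridgeland stability or Fano threefolds.

## 1. Introduction

A smooth projective variety $X$ satisfies *Bott vanishing* if $H^j(X,\Omega^i_X\otimes L)=0$ for all $j>0$, $i\ge0$ and all ample line bundles $L$. We prove the two headline results of [T1], which are Theorem 2.1 and Theorems 3.1–3.3 there.

**Theorem A.** *A del Pezzo surface of degree 5 over any field satisfies Bott vanishing and is not toric.*

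**Theorem B.** *Let $X$ be a complex K3 surface with a primitive ample class $H$.*

1. *If $\operatorname{Pic}X=\mathbf ZH$, and $H^2=20$ or $H^2\ge24$, then $X$ satisfies Bott vanishing.*
2. *If $H^2<20$ or $H^2=22$, then $H^1(X,\Omega^1_X(H))\ne0$.*

The further results of [T1, §§4–6], on K3 surfaces of arbitrary Picard number, are not treated here.

### Previous proofs

Totaro deduced Theorem A from toric Bott vanishing and Akizuki–Nakano vanishing. Torres [To] generalized it in characteristic zero using GIT quantization. The simplest proof I know is indicated in [T2, Remark 3.2]: an induction over ample classes reduces the theorem to the rigidity of the surface.

For very general surfaces, Theorem B follows from work of Mori, Mukai and Beauville [MM, M2, B]. See [Mk] for a recent approach to general surfaces by degeneration. Gounelas and Ottem [GO] proved B(1) for $H^2>75$.

The proof of the whole of B(1) in [T1] combines two deep results:

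- the extension theorem of Ciliberto–Dedieu–Sernesi [CDS], which builds on the work of Arbarello–Bruno–Sernesi on Wahl's conjecture [ABS2];
- the reconstruction of a K3 surface from a curve on it [ABS1], completed by Feyzbakhsh using wall-crossing [F1, F2].

The failure in degree 22 is deduced there from the existence and deformation theory of Fano threefolds of genus 12.

### What is new

The theorems are Totaro's; the proofs are new.

- Theorem A is reduced in one step to the cohomology of line bundles, with no induction, rigidity or Akizuki–Nakano vanishing.
- Theorem B(1) follows from a criterion for the vanishing of $H^1(\Omega^1_X\otimes L)$ (Proposition 2). We verify it for all ample $L$ at once, using Riemann–Roch and slope stability. The only substantial input is the textbook theory of two-dimensional moduli spaces of sheaves on K3 surfaces.
- In degree 22 we construct three independent sections of $\Omega^1_X(H)$ on the surface itself.

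Several ideas are borrowed. Sequence (1) is the analogue for a conic bundle of a sequence used for elliptic fibrations in [T1, §6]. Applying inequality (2) to extensions goes back to Mukai and Lazarsfeld [M1, L]. The Mukai vectors in §4 come from Mukai's reconstruction program, and the condition $m\nmid d+1$ is from [F2]. Statements like Proposition 6 are obtained by wall-crossing in [F1, F2]; our contribution there is the elementary proof and the application to the diagonal.

## 2. Proof of Theorem A

We may assume the field is algebraically closed. The surface $S$ is then the blow-up of $\mathbf P^2$ at four points, no three collinear. Its cone of curves is spanned by its ten $(-1)$-curves [D, §6.5]. It is not toric: a smooth projective toric surface of Picard number 5 has seven invariant curves, and every negative curve is invariant.

Write $K=K_S$. We use the following standard vanishing:

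$$H^j(S,K+D)=0\quad\text{for } j>0 \text{ and } D \text{ nef and big}.\tag{V}$$

This holds in every characteristic. Indeed, $D$ is effective by Riemann–Roch, and $h^0(\mathcal O_D)=1$ by Ramanujam's connectedness lemma [R, Chapter 3]. Since $H^1(\mathcal O_S)=0$, we get $H^0(-D)=H^1(-D)=0$, and (V) follows by Serre duality.

Let $L$ be ample. By (V), the bundles $K+L$ and $L=K+(L-K)$ have no higher cohomology. It remains to treat $\Omega^1_S(L)$. The class $M=K+L$ is nef, since it has degree $L\cdot C-1\ge0$ on each $(-1)$-curve $C$.

Let $h$ be the pullback of a line and $F$ the class of the conics through the four points, so that $-K=h+F$. The pencil $|F|$ defines $f:S\to\mathbf P^1$. It has three singular fibres, each consisting of two $(-1)$-curves meeting transversally. The differential $df$ vanishes exactly on the reduced set $Z$ of the three nodes. Its Koszul complex is

$$0\to\mathcal O(-2F)\to\Omega^1_S\to I_Z(K+2F)\to0.\tag{1}$$

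The ideal $I_Z$ contains the ideal $\mathcal O(-3F)$ of the three singular fibres. The quotient is $\bigoplus_C\mathcal O_C(-1)$, summed over their six components $C\cong\mathbf P^1$. Hence $\Omega^1_S(L)$ has a filtration with quotients

$$\mathcal O(L-2F),\qquad \mathcal O(K+L-F),\qquad \bigoplus_C\mathcal O_C(L\cdot C-2).$$

The first two are $\mathcal O(K+M+2h)$ and $\mathcal O(K+M+h)$, which have no higher cohomology by (V). The third has none because $L\cdot C-2\ge-1$. ∎

## 3. Sheaves on K3 surfaces

Let $X$ be a complex K3 surface with $\operatorname{Pic}X=\mathbf ZH$ and $H^2=2d$. The Mukai vector of a coherent sheaf $G$ is $v(G)=(r,c,s)$, where $r$ is the rank, $c_1(G)=cH$ and $s=\chi(G)-r$. Riemann–Roch gives

$$\chi(G,G')=rs'+r's-2dcc',\qquad v(G(jH))=(r,\ c+jr,\ s+2djc+dj^2r).$$

*Stable* and *semistable* refer to torsion-free sheaves and the slope $\mu=c/r$. Every torsion-free sheaf has a filtration with stable quotients of non-increasing slopes, refining its Harder–Narasimhan filtration. We call these quotients its *factors*, and their slopes its *slopes*. A stable sheaf $G$ is simple, so Serre duality gives $\chi(G,G)\le2$. That is,

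$$rs\le dc^2+1.\tag{2}$$

We use two standard facts; see [M1], [H2, Chapter 10] and [H1, Chapter 10].

**Fact 1.** *Every primitive vector $(r,c,s)$ with $r>0$ satisfying (2) is the Mukai vector of a semistable sheaf.*

**Fact 2.** *Suppose $r>0$, $rs=dc^2$ and $\gcd(r,s)=1$. Then the Gieseker-stable sheaves with vector $(r,c,s)$, which are in particular semistable, form a K3 surface $Y$. There is a universal sheaf $\mathcal E$ on $X\times Y$, and the Fourier–Mukai transform $D^b(X)\to D^b(Y)$ with kernel $\mathcal E$ is an equivalence.*

For a linear form $\ell$ on $\mathbf Z^3$, write $\ell(G)=\ell(v(G))$.

**Lemma 1.** *Let $A,B$ be semistable of slopes $\alpha<\beta$. Let $\ell$ be a linear form with $\ell(0,0,1)\neq0$ and $\ell(A)=\ell(B)=0$. Suppose that $\ell(G)\le0$ for all stable $G$ with $\alpha\le\mu(G)\le\beta$, with strict inequality when $\alpha<\mu(G)<\beta$. Then $\operatorname{Hom}(B,A)=\operatorname{Ext}^1(B,A)=0$.*

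*Proof.* The Hom group vanishes by semistability. Consider an extension $0\to A\to W\to B\to0$. The slopes of $W$ lie in $[\alpha,\beta]$ and $\ell(W)=0$. So every factor of $W$ has $\ell=0$ and slope $\alpha$ or $\beta$.

Let $B'\subset W$ be the Harder–Narasimhan piece of slope $\beta$. By additivity it has the same rank and degree as $B$. Since $\ell(B')=0$, we get $v(B')=v(B)$. The map $B'\to B$ is injective, because a nonzero kernel would lie in $A$ and force $\mu(B')<\beta$. Its cokernel has Mukai vector zero, so it is an isomorphism, and the extension splits. ∎

For a sheaf $E$, put $K_E=\ker(H^0(E)\otimes\mathcal O_X\to E)$.

**Proposition 2.** *Let $Y$ be as in Fact 2 and let $L$ be a line bundle on $X$. Suppose every $E\in Y$ is a globally generated vector bundle without higher cohomology, and*

$$\operatorname{Hom}(K_E,E\otimes L^{-1})=\operatorname{Ext}^1(K_E,E\otimes L^{-1})=0.$$

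*Then $H^1(\Omega^1_X\otimes L)=H^2(\Omega^1_X\otimes L)=0$.*

*Proof.* Let $p,q$ be the projections of $X\times Y$. By base change, the evaluation map $q^*q_*\mathcal E\to\mathcal E$ is a surjection of vector bundles, and its kernel $\mathcal K$ restricts to $K_E$ on each fibre of $q$.

Apply the Fourier–Mukai transform in the second variable:

$$\Psi:D^b(X\times X)\to D^b(X\times Y),\qquad \Psi(P)=R\pi_{13*}(\pi_{12}^*P\otimes\pi_{23}^*\mathcal E).$$

This is an equivalence, whose inverse is convolution with the inverse kernel. It sends $\Delta_*L^{-1}$ to $\mathcal E\otimes p^*L^{-1}$. It sends the restriction map $\mathcal O_{X\times X}\to\mathcal O_\Delta$ to the evaluation map, so $\Psi(I_\Delta)\cong\mathcal K$. Therefore

$$\operatorname{Ext}^i(I_\Delta,\Delta_*L^{-1})\cong H^i(X\times Y,\ \mathcal K^\vee\otimes\mathcal E\otimes p^*L^{-1}).$$

The right side vanishes for $i=0,1$, by the hypothesis and the Leray spectral sequence for $q$.

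Now $\mathcal Hom(I_\Delta,\Delta_*L^{-1})=\Delta_*(T_X\otimes L^{-1})$. By the local-to-global spectral sequence, $H^i(\mathcal Hom)$ injects into $\operatorname{Ext}^i$ for $i=0,1$. Thus $H^0(T_X\otimes L^{-1})=H^1(T_X\otimes L^{-1})=0$, and Serre duality finishes the proof. ∎

## 4. Proof of Theorem B(1)

Assume $d=10$ or $d\ge12$. We first choose the moduli space.

**Lemma 3.** *There is an integer $m\ge2$ with*

$$m\nmid d+1,\qquad (m-1)(d-1)>2m^2,\tag{3}$$

*such that the primitive vector $(r,c,s)$ on the ray through $(m^2,m,d)$ has $\gcd(r,s)=1$.*

*Proof.* If $d$ is not a prime power, write $d=ms$ with $2\le m<s$ coprime. The vector is $(m,1,s)$. Since $d\ge10$, we have $(m-1)s\ge2m+1$, and (3) follows.

If $d$ is a prime power, then $d\ge13$, and we find $m$ coprime to $d$. If $d\equiv1\pmod4$, take $m=4$. Otherwise write $d=2m+6$ when $d$ is a power of 2, and $d=2m+5$ when $d\equiv3\pmod 4$. Then $m\ge5$ is odd, and the inequality in (3) holds. It is coprime to $d$, since in the second case $d$ is not a power of 5. Finally, $m\mid d+1$ would force $(m,d)=(7,20)$ in the first case and $m\mid6$ in the second, both impossible. ∎

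(Condition (3) has no solution for $d\le9$ or $d=11$, exactly the cases where Bott vanishing fails.)

Fix such an $m$, noting that $d>m$. Fix also $j\ge1$, and put

$$t=jm-1,\qquad \alpha=-\frac tm,\qquad\beta=-\frac md,\qquad \ell(r,c,s)=ms+(td+m^2)c+tmr.$$

Since $t\ge m-1$ and $(m-1)(d-m)=(m-1)(d-1)-(m-1)^2$, condition (3) gives

$$t(d-1)>2m^2,\qquad t(d-m)>m^2+m.\tag{4}$$

In particular $td>m^2$, so $\alpha<\beta$.

**Lemma 4.** *Let $G$ be stable with vector $(r,c,s)$.*

*(a) If $0<\mu(G)\le1/m$, then $ms\le dc$.*

*(b) If $\alpha\le\mu(G)\le\beta$, then $\ell(G)\le0$, with strict inequality when $\alpha<\mu(G)<\beta$.*

*Proof.* (a) If $ms\ge dc+1$, then (2) gives

$$dc^2+1\ge rs\ge mcs\ge dc^2+c.$$

So $c=1$ and $ms=d+1$, contrary to (3).

(b) The integers $a=mc+tr$ and $b=-dc-mr$ are nonnegative, and both are positive when $\alpha<\mu(G)<\beta$. Expanding gives

$$r\,\ell(G)=m(rs-dc^2)-ab.$$

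This settles the case $rs\le dc^2$. By (2), it remains to prove $ab>m$ when $rs=dc^2+1$.

In that case $r$ is coprime to $c$ and to $d$. If $a=0$, then $(r,c)=(m,-t)$, so $m$ divides $dt^2+1$ and hence $d+1$. If $b=0$, then $d\mid m$. Both are impossible, so $a,b\ge1$.

Suppose $ab\le m$. Then $1\le b\le m$. Using $c\le-1$ and convexity in $b$, we get

$$td-m^2\le-c(td-m^2)=ma+tb\le\frac{m^2}b+tb\le\max(m^2+t,\ m+tm).$$

This contradicts (4). ∎

**Lemma 5.** *If $G$ is torsion-free with all slopes in $[0,1/m]$, then $h^0(G)\le r(G)+\frac dm\,c(G)$.*

*Proof.* By subadditivity of $h^0$, we may assume $G$ is stable. A stable sheaf of slope 0 with a nonzero section is $\mathcal O_X$, so we may assume $\mu(G)>0$.

Let $e=h^1(G)=\dim\operatorname{Ext}^1(G,\mathcal O_X)$, and form the universal extension

$$0\to\mathcal O_X^{\,e}\to G'\to G\to0.$$

Then $\operatorname{Hom}(G',\mathcal O_X)=0$, and the slopes of $G'$ lie in $[0,1/m]$. Suppose $G'$ had a stable quotient $Q$ of slope 0. Since $\operatorname{Hom}(G,Q)=0$, the map $\mathcal O_X^{\,e}\to Q$ would be nonzero. So $Q\cong\mathcal O_X$, a contradiction.

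Thus Lemma 4(a) applies to every factor of $G'$. Summing gives $m(s+e)\le dc$, where $v(G)=(r,c,s)$. Hence $h^0(G)\le\chi(G)+e=r+s+e\le r+dc/m$. ∎

**Proposition 6.** *Let $E$ be semistable with $v(E)=\lambda(m^2,m,d)$ for some rational $\lambda>0$. Then $E$ is a globally generated vector bundle without higher cohomology, and*

$$\operatorname{Hom}(K_E,E(-jH))=\operatorname{Ext}^1(K_E,E(-jH))=0.$$

*Proof.* Passing to $E^{\vee\vee}$ preserves $r$, $c$ and semistability, and increases $s$ by the length of $E^{\vee\vee}/E$. Since $ms=dc$ for $E$, Lemma 4(a), summed over the factors of $E^{\vee\vee}$, shows that this length is zero. So $E$ is locally free.

By semistability $H^2(E)=0$, so $n:=h^0(E)\ge\chi(E)=\lambda(m^2+d)$. Write $K=K_E$, and let $I\subset E$ be the image of the evaluation map. Then

$$r(K)=n-r(I)\ge\lambda d,\qquad c(K)=-c(I)\ge-\lambda m.\tag{5}$$

In particular $\mu(K)\ge\beta$.

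Let $N\subset K$ be the first Harder–Narasimhan piece, and put $Q=\mathcal O_X^{\,n}/N$. The sheaf $Q$ is an extension of $I$ by $K/N$, and the slopes of $K\subset\mathcal O_X^{\,n}$ are at most 0. So $Q$ is torsion-free with slopes at most $1/m$. Its slopes are nonnegative because it is globally generated. Since $H^0(N)=0$, Lemma 5 gives

$$n\le h^0(Q)\le n-r(N)-\frac dm\,c(N).$$

Thus $\mu(N)\le\beta$. It follows that $K$ is semistable of slope $\beta$ and that both inequalities in (5) are equalities.

Consequently $n=\chi(E)$, so $H^1(E)=0$. Also $I$ has the same rank and degree as $E$, so $E/I$ has finite length $k$. Then

$$v(K)=\lambda(d,-m,m^2)+(0,0,k),\qquad \ell(K)=mk.$$

Lemma 4(b), applied to the factors of $K$, forces $k=0$. So $E$ is globally generated and $\ell(K)=0$.

Finally, $E(-jH)$ is semistable of slope $\alpha$, and $\ell$ vanishes on its vector $\lambda(m^2,-mt,dt^2)$. By Lemma 4(b), we may apply Lemma 1 with $A=E(-jH)$ and $B=K$. ∎

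Now let $Y$ be the moduli space for the primitive vector of Lemma 3. Propositions 2 and 6 show that $\Omega^1_X(jH)$ has no higher cohomology for every $j\ge1$. The same holds for $\mathcal O_X(jH)\cong\Omega^2_X(jH)$ by Kodaira vanishing. This proves Theorem B(1). ∎

## 5. Proof of Theorem B(2)

On any K3 surface, Riemann–Roch gives $\chi(\Omega^1_X(H))=H^2-20$. This settles the case $H^2<20$, as in [T1]. For $H^2=22$ it suffices to show that $h^0(\Omega^1_X(H))\ge3$. Surfaces of Picard number one are dense in the moduli space, so by semicontinuity we may assume $\operatorname{Pic}X=\mathbf ZH$.

By Fact 1 there is a semistable sheaf $E$ with $v(E)=(2,1,6)$. It is stable because $r$ and $c$ are coprime, and locally free by (2) applied to $E^{\vee\vee}$. Put $V=H^0(E)$.

**Step 1: $\dim V=8$.** Let $Z$ be a finite subscheme, possibly empty, and consider a nonsplit extension

$$0\to E^\vee\to G\to I_Z\to0.\tag{6}$$

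We claim that $G$ is stable. Otherwise its first factor has rank at most 2 and slope at least $-1/3$, hence at least 0. That factor must then map isomorphically onto a subsheaf $I_{Z'}\subset I_Z$ of finite colength. The torsion-free sheaf $G/I_{Z'}$ contains the vector bundle $E^\vee$ with finite colength, so it equals $E^\vee$. Then (6) splits, a contradiction.

For $Z=\emptyset$ we would have $v(G)=(3,-1,7)$, violating (2). So $H^1(E^\vee)=0$, and $H^1(E)=0$ by duality. Since $H^2(E)=0$, we get $\dim V=\chi(E)=8$.

**Step 2: $H^1(E\otimes I_x^2)=0$ for all but finitely many $x\in X$.** If this group is nonzero, Serre duality gives a nonsplit extension (6) with $I_Z=I_x^2$. Its middle term is stable with vector $(3,-1,4)$, and locally free by (2). Any two such sheaves $G,G'$ have $\chi(G,G')=2$. So there is a nonzero map in one direction, which is an isomorphism by stability. Thus a single bundle $G$ surjects onto $I_x^2$ for every such $x$.

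Every nonzero map $\sigma:G\to\mathcal O_X$ has image $I_Z$ with $Z$ finite, by stability. Its kernel has vector $(2,-1,3+\operatorname{length}Z)$. The kernel is stable, since rank-one subsheaves of $G$ have $c\le-1$. So (2) gives $\operatorname{length}Z\le3$. In particular, $\operatorname{im}\sigma\subset I_x^2$ implies $\operatorname{im}\sigma=I_x^2$.

Consider the closed set

$$\Sigma=\{(x,[\sigma]):\operatorname{im}\sigma\subset I_x^2\}\subset X\times\mathbf P(\operatorname{Hom}(G,\mathcal O_X)).$$

On $\Sigma$, the quadratic term of $\sigma$ at $x$ defines a surjection of rank-three bundles $G\boxtimes\mathcal O(-1)\to\operatorname{Sym}^2\Omega^1_X$, hence an isomorphism. Taking determinants, the ample bundle $\mathcal O(H)\boxtimes\mathcal O(3)$ is trivial on $\Sigma$. So $\Sigma$ is finite, as required.

**Step 3: three quadratic relations.** Apply Lemma 1 to $A=E^\vee$, $B=E$ and the form $s-3r$. Its hypotheses hold because, for a stable sheaf with $r\ge2|c|$,

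$$r(s-3r)\le11c^2+1-3r^2\le0,$$

and the last inequality is strict when $r>2|c|$. By duality, $E\otimes E$ has no higher cohomology. Thus

$$h^0(\operatorname{Sym}^2E)=\chi(E^\vee,E)-h^0(\mathcal O(H))=46-13=33.$$

Since $\dim\operatorname{Sym}^2V=36$, the kernel $R$ of $\operatorname{Sym}^2V\to H^0(\operatorname{Sym}^2E)$ has dimension at least 3.

**Step 4: differentiating the relations.** An element $\rho\in R$ is a symmetric section of $E\boxtimes E$ vanishing on the diagonal. Exchanging the factors acts by $-1$ on $I_\Delta/I_\Delta^2$. So the first derivative of $\rho$ along the diagonal is a section

$$\theta(\rho)\in H^0(\Lambda^2E\otimes\Omega^1_X)=H^0(\Omega^1_X(H)).$$

We show that the linear map $\theta$ is injective.

Let $J$ be the bundle of first-order jets of $E$. It is an extension of $E$ by $E\otimes\Omega^1_X$, so it has rank 6 and $c(J)=3$. By Step 2, the map $V\otimes\mathcal O_X\to J$ is surjective off a finite set. Its kernel $N$ is therefore reflexive of rank 2, with $c(N)=-3$. Also $H^0(N)=0$.

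Suppose $\rho\ne0$ and $\theta(\rho)=0$. For $u\in E_x^\vee$, the section $\langle u,\rho(x,\cdot)\rangle$ of $E$ vanishes to order at least two at $x$. So contraction with $\rho$ defines a nonzero map $E^\vee\to N$. It cannot have rank 2, because $c(E^\vee)=-1>c(N)$. If it has rank 1, its image has $c\ge0$ by stability. The double dual of the image is then a line bundle $\mathcal O(cH)\subset N$, contradicting $H^0(N)=0$.

Hence $h^0(\Omega^1_X(H))\ge3>\chi(\Omega^1_X(H))$, and $H^1(\Omega^1_X(H))\ne0$. ∎
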